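\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\numberwithin{equation}{section}

\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Det}{\operatorname{Det}}

\begin{document}
\title[Commuting transpositions and the BV equation]{Commuting transpositions and the noncommutative Batalin-Vilkovisky equation.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Barannikov showed that a sum over ribbon graphs, built from an associative algebra with a scalar product and an odd derivation, solves the equivariant noncommutative Batalin-Vilkovisky equation. I give a short proof of this theorem. The operator that attaches an edge is a transposition times a contraction. These operators commute and square to zero, so the sum over graphs is the expansion of a product, and the equation follows from one commutator.
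\end{abstract}

\maketitle

\section{Introduction.}

I give a short proof of the main theorem of Barannikov's paper \cite{B10}. Its input is an associative algebra $A$ with a scalar product, an odd derivation $I$ whose square need not vanish, and a homotopy $H$ from the identity to a projection $P$. The theorem says that a certain sum $S$ over connected trivalent ribbon graphs satisfies
\begin{equation}\label{BV}
\hbar\Delta S+\frac12\{S,S\}+I^\vee S=0
\end{equation}
in the algebra of products of cyclic words on $B=PA$.

The proof in \cite{B10} marks an edge and splits the marked graphs into three families. One family is cancelled by flipping the edge, one is compared with $I^\vee S$, and one is matched, by cutting the edge, with the terms of $\hbar\Delta S+\frac12\{S,S\}$. A full verification has to follow signs, multiplicities and boundary components through these operations. For $I^2=0$, Cieliebak, Fukaya and Latschev \cite{CFL} obtain such solutions by pushing forward along an $IBL_\infty$-morphism which is itself a sum over ribbon graphs, and Chuang and Lazarev \cite{CL} construct minimal models from a resolution of a modular operad. Hamilton \cite{H} proves a field-theoretic version by contracting edges of stable ribbon graphs.

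In the proof below no graph is modified and no two families of graphs are compared. I record a product of cyclic words by a permutation $\sigma$ and a row of letters. The operator $G_{ij}$ multiplies $\sigma$ by the transposition $(ij)$ and contracts the $i$-th and $j$-th letters with the propagator $G$. \emph{The two positions are kept}, and are filled with the empty word. This makes it evident that the $G_{ij}$ commute and square to zero. The exponential of their sum is therefore $\prod_{i<j}(1+G_{ij})$, and the terms of this product are the ribbon graphs. The Leibniz rule shows that this exponential carries the Batalin-Vilkovisky equation on $A$ to the one on $B$.

Conjugation by the exponential of the propagator is the standard argument in the commutative theory, and I take it from Costello \cite{C}; see also \cite{DJP}. The description of products of cyclic words by permutations is from \cite{B06a}, \cite{B06b}. Cutting and joining of cycles by transpositions is classical \cite{GJ}, and contractions by transpositions and by partial matchings are used for Hermitian Brownian motion in \cite{AB}. The form $\{M,M\}=0$ of associativity is Kontsevich's \cite{K}. What I add is the lift to the operators $G_{ij}$, through which the commutative argument proves the theorem of \cite{B10} directly. No result of these papers is assumed.

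Section \ref{odd} contains the whole proof of the main theorem, Theorem 1 of \cite{B10}. The rest of section \ref{ass} treats even scalar products and algebras without a scalar product. Section \ref{gen} extends the argument to $A_\infty$-algebras, stable ribbon graphs and modular operads.

\emph{Notations}. Vector spaces are $\mathbb Z/2\mathbb Z$-graded, over a field $k$ of characteristic zero. The parity of $a$ is $\bar a$, and $\pi a$ is the corresponding element of the parity-reversed space $\Pi A$. Operators act on $\Pi A$ by $f\pi a=\pi fa$. Commutators and tensor products obey the Koszul rule, and so do transposes: $(f^\vee x)(v)=(-1)^{\bar f\bar x}x(fv)$. An unspecified $\pm$ is a Koszul sign. Permutations are composed from right to left.

\section{Associative algebras with an odd derivation.}\label{ass}

Let $A$ be a finite-dimensional associative superalgebra with a nondegenerate supersymmetric scalar product $\beta$ such that $\beta(ab,c)=\beta(a,bc)$. Let $I$ be an odd derivation and $H$ an odd operator, with
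\begin{equation}\label{adj}
\beta(Ia,b)=-(-1)^{\bar a}\beta(a,Ib),\qquad \beta(Ha,b)=(-1)^{\bar a}\beta(a,Hb).
\end{equation}
Assume that $P=Id-[I,H]$ is idempotent and that $[I^2,H]=0$. Then $P$ is self-adjoint and $[I,P]=-[I^2,H]=0$. So $B=PA$ is preserved by $I$, and $\beta|_B$ is nondegenerate.

I call the elements of $U=(\Pi A)^\vee$ \emph{letters}. Each letter has the form $x_a:\pi c\mapsto\beta(a,c)$. The multiplication is encoded in the cyclically invariant tensor
\[
m\in U^{\otimes3},\qquad m(\pi a,\pi b,\pi c)=(-1)^{\bar b}\beta(ab,c).
\]

\subsection{Odd scalar product.}\label{odd}

Let $\beta$ be odd. Then $x_a$ has the parity of $a$, and $I^\vee x_a=-x_{Ia}$, $H^\vee x_a=x_{Ha}$. I use three supersymmetric forms on $U$:
\begin{equation}\label{forms}
\beta^\vee(x_a,x_c)=\beta(a,c),\quad \beta_P^\vee(x_a,x_c)=\beta(Pa,Pc),\quad G(x_a,x_c)=\beta(Ha,c).
\end{equation}
The even form $G=\beta^\vee(H^\vee\cdot,\cdot)$ is the propagator. By (\ref{adj}),
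\begin{equation}\label{IG}
-G(I^\vee x,y)-(-1)^{\bar x}G(x,I^\vee y)=\beta^\vee(x,y)-\beta_P^\vee(x,y),
\end{equation}
both sides being $\beta([I,H]a,c)$ for $x=x_a$, $y=x_c$.

Let $F_A$ be the supercommutative algebra generated by the cyclic words $\tr(w)$. These are linear in $w\in\bigoplus_n U^{\otimes n}$ and satisfy $\tr(uv)=\pm\tr(vu)$ and $\tr(1)=0$. The operator $I^\vee$ acts on $F_A$ as a derivation. For a supersymmetric form $K$ on $U$, let $\Delta_K$ act on a product of cyclic words as the sum, over unordered pairs of its letters $x,y$, of the cuts and joins
\begin{equation}\label{cut}
\tr(xuyv)\mapsto\pm K(x,y)\tr(v)\tr(u),\qquad \tr(xu)\tr(yv)\mapsto\pm K(x,y)\tr(vu).
\end{equation}
The Batalin-Vilkovisky operator is $\Delta=\Delta_{\beta^\vee}$. As in \cite{B10}, neighbouring letters and pairs of one-letter words contribute nothing, because $\tr(1)=0$. The bracket of even elements is $\{f,g\}=\Delta(fg)-\Delta(f)g-f\Delta(g)$.

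The same definitions apply to $B$. Restriction of letters to $\Pi B$ gives an algebra map $F_A\to F_B$, $f\mapsto f|_B$. It commutes with $I^\vee$, and since $x_a$ and $x_{Pa}$ have the same restriction,
\begin{equation}\label{res}
(\Delta_{\beta_P^\vee}f)|_B=\Delta(f|_B).
\end{equation}

Give each letter weight $1$ and $\hbar$ weight $2$, and complete $F_A[\hbar^{\pm1}]$ and $F_B[\hbar^{\pm1}]$ by weight. The operator $\hbar\Delta_K$ preserves weight and removes two letters, so its exponential is defined. Let $T$ be even, with all terms of weight at least $3$. A pair of letters in a power of $T$ lies in one factor or in two, so
\begin{equation}\label{exp}
(I^\vee+\hbar\Delta)e^{T/\hbar}=\hbar^{-1}\Big(\hbar\Delta T+\frac12\{T,T\}+I^\vee T\Big)e^{T/\hbar}.
\end{equation}

A ribbon graph $\Gamma$ is a finite set of flags with a permutation $\sigma$ and an involution $\alpha$. The vertices are the cycles of $\sigma$, the edges are the two-cycles of $\alpha$, and the legs are the fixed points of $\alpha$. The boundary components of the associated surface are the cycles of $\sigma\alpha$, and its Euler characteristic is $\chi(\Gamma)=|Vert(\Gamma)|-|Edge(\Gamma)|$.

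\begin{definition}
For a trivalent $\Gamma$, place $m$ at every vertex and contract with $G$ along every edge. One letter remains at each leg. Reading these letters around the boundary components gives a product of cyclic words $W_\Gamma\in F_A$. Put
\begin{equation}\label{S}
S=\sum_{\Gamma}\frac{\hbar^{1-\chi(\Gamma)}}{|\Aut\Gamma|}\,W_\Gamma|_B,
\end{equation}
the sum being over isomorphism classes of connected trivalent ribbon graphs.
\end{definition}

Only graphs with a leg on every boundary component contribute, since $\tr(1)=0$. So this is the series of \cite{B10}. There it is written as a multilinear functional; evaluating it numbers the legs, which absorbs the factor $1/|\Aut\Gamma|$. The term of $\Gamma$ in $S/\hbar$ has weight $|Vert(\Gamma)|$, so the sum is finite in each weight.

Now I lift $\Delta_K$. Put $E_n=k[\mathbb S_n]\otimes(k1\oplus U)^{\otimes n}$, so that each of the $n$ positions holds a letter or the empty word $1$. The maps
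\[
\tr:E_n\to F_A,\qquad \sigma\otimes y_1\otimes\dots\otimes y_n\mapsto\pm\prod_{\text{cycles }(i\ \sigma(i)\ \dots)}\tr(y_i\,y_{\sigma(i)}\cdots)
\]
commute with $I^\vee$, where $I^\vee1=0$, and their images span $F_A$. Define $K_{ij}:E_n\to E_n$ as follows. It is zero if $y_i$ or $y_j$ is $1$. Otherwise it replaces $\sigma$ by $\sigma\cdot(ij)$, replaces both $y_i$ and $y_j$ by $1$, and multiplies by $\pm K(y_i,y_j)$.

\begin{proposition}\label{lift}
Let $K,L$ be supersymmetric forms on $U$.
\begin{enumerate}
\item[(a)] $\Delta_K\circ\tr=\tr\circ\sum_{i<j}K_{ij}$.
\item[(b)] If $\{i,j\}$ meets $\{p,q\}$, then $K_{ij}L_{pq}=0$. Otherwise $K_{ij}$ and $L_{pq}$ supercommute.
\end{enumerate}
In particular $[\Delta_K,\Delta_L]=0$.
\end{proposition}

\begin{proof}
For strings of positions $R,R'$, right multiplication by $(ij)$ exchanges the cycle $(i\,R\,j\,R')$ with the pair of cycles $(i\,R')(j\,R)$. This is the rule (\ref{cut}), and (a) follows. For (b), an emptied position cannot be contracted again, while disjoint transpositions commute and contractions in disjoint positions supercommute.
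\end{proof}

\begin{proposition}\label{wick}
Let $M=\frac13\tr(m)$. Then $e^{S/\hbar}=\big(e^{\hbar\Delta_G}e^{M/\hbar}\big)\big|_B$.
\end{proposition}

\begin{proof}
Let $\sigma=(123)(456)\cdots\in\mathbb S_{3N}$. By proposition \ref{lift} the $G_{ij}$ commute and square to zero, and
\[
e^{\hbar\Delta_G}\frac{M^N}{\hbar^NN!}=\frac{\hbar^{-N}}{3^NN!}\,\tr\Big(\prod_{i<j}(1+\hbar G_{ij})\,(\sigma\otimes m^{\otimes N})\Big).
\]
Expand the product. Only sets of disjoint pairs survive, and these are the involutions $\alpha\in\mathbb S_{3N}$. The term of $\alpha$ contracts the chosen pairs with $G$ and reads the remaining letters along the cycles of $\sigma\alpha$. It is therefore $\hbar^{|Edge(\Gamma)|}W_\Gamma$ for the graph $\Gamma=(\sigma,\alpha)$.

The centralizer of $\sigma$ has order $3^NN!$. Its orbits on involutions are the isomorphism classes of graphs, and the stabilizers are the automorphism groups. Summing over $N\ge0$ gives $\sum\hbar^{-\chi(\Gamma)}W_\Gamma/|\Aut\Gamma|$ over all trivalent graphs, connected or not. This is the exponential of the sum over connected graphs, because $\hbar^{-\chi(\Gamma)}W_\Gamma$ is multiplicative under disjoint union and $r$ copies of a connected $\Gamma$ have $r!\,|\Aut\Gamma|^r$ automorphisms.
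\end{proof}

\begin{theorem}[\cite{B10}, Theorem 1]\label{main}
The series $S$ satisfies (\ref{BV}). In particular $\hbar\Delta S+\frac12\{S,S\}=0$ if $I|_B=0$. If $I^2|_B=0$, this last equation holds for $S+S_{0,2}$, where $S_{0,2}=\frac12\tr(s)$ and $s(\pi a,\pi c)=(-1)^{\bar a}\beta(Ia,c)$ for $a,c\in B$.
\end{theorem}

\begin{proof}
First, $M$ solves (\ref{BV}) on $A$. Indeed $I^\vee M=0$ because $I$ preserves the product and $\beta$, and $\Delta M=0$ because any two letters of a three-letter cyclic word are neighbours. Up to a constant, $\{M,M\}$ is $\tr(t)$, where $t$ is the contraction of the last argument of $m$ with the first argument of a second copy:
\[
t(\pi a,\pi b,\pi c,\pi d)=(-1)^{\bar a+\bar c}\beta(ab,cd).
\]
The sign comes from $m(\pi a,\pi b,\cdot)=(-1)^{\bar b}x_{ab}$, from $m(\cdot,\pi c,\pi d)=(-1)^{\bar c}x_{cd}$, and from moving the odd form $\beta^\vee$ past $\pi a,\pi b$. Associativity gives $\beta(da,bc)=(-1)^{\bar d(\bar a+\bar b+\bar c)}\beta(ab,cd)$, that is,
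\[
t(\pi d,\pi a,\pi b,\pi c)=-(-1)^{(\bar d+1)(\bar a+\bar b+\bar c+1)}\,t(\pi a,\pi b,\pi c,\pi d).
\]
So cyclic rotation takes $t$ to $-t$, and $\tr(t)=0$. By (\ref{exp}), $(I^\vee+\hbar\Delta)e^{M/\hbar}=0$.

In the commutator $[I^\vee,G_{ij}]$ only the action of $I^\vee$ in the positions $i,j$ survives, so by (\ref{IG}) it equals $(\beta^\vee-\beta_P^\vee)_{ij}$. Hence
\[
[I^\vee,\Delta_G]=\Delta-\Delta_{\beta_P^\vee}.
\]
Both operators on the right commute with $\Delta_G$, by proposition \ref{lift}. Therefore $[I^\vee,e^{\hbar\Delta_G}]=\hbar(\Delta-\Delta_{\beta_P^\vee})e^{\hbar\Delta_G}$, or
\begin{equation}\label{conj}
(I^\vee+\hbar\Delta_{\beta_P^\vee})\,e^{\hbar\Delta_G}=e^{\hbar\Delta_G}\,(I^\vee+\hbar\Delta).
\end{equation}
Apply this to $e^{M/\hbar}$ and restrict to $B$. Proposition \ref{wick} and (\ref{res}) give $(I^\vee+\hbar\Delta)e^{S/\hbar}=0$, which is (\ref{BV}) by (\ref{exp}).

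For the last assertion, $\Delta S_{0,2}=0$ since its two letters are neighbours. Joining $S_{0,2}$ to a letter $x_c$ replaces that letter by $s(\cdot,\pi c)=I^\vee x_c$, so $\{S_{0,2},\cdot\}=I^\vee$. Finally $\{S_{0,2},S_{0,2}\}=I^\vee S_{0,2}$ vanishes, because by (\ref{adj}) the value $(I^\vee s)(\pi a,\pi c)$ is a multiple of $\beta(I^2a,c)$.
\end{proof}

\subsection{Even scalar product.}

Let $\beta$ be even. Now $x_a$ has the parity opposite to $a$, and $I^\vee x_a=x_{Ia}$, $H^\vee x_a=-x_{Ha}$. Multiply the three right-hand sides in (\ref{forms}) by $(-1)^{\bar a}$. The forms become super-antisymmetric, and $G=\beta^\vee(H^\vee\cdot,\cdot)$ is odd. The identity (\ref{IG}) still holds, with both sides equal to $(-1)^{\bar a}\beta([I,H]a,c)$.

The symbol $\tr$ is now odd, so $F_A$ is the exterior algebra on cyclic words. As in \cite{B06b}, replace the line $k\sigma\subset k[\mathbb S_n]$ by the line $\Det(\sigma)$ spanned by the exterior product of the cycles of $\sigma$. The map $E_n\to F_A$ moves each cycle, an odd symbol, in front of its word and reads it as $\tr$.

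One of the permutations $\sigma$, $\sigma\cdot(ij)$ has distinct cycles $c_i\ni i$, $c_j\ni j$, and the other has a single cycle $c$ in their place. Let $\tau_{ij}=-\tau_{ji}$ be the odd involution
\[
c_i\wedge c_j\wedge\omega\longleftrightarrow c\wedge\omega,
\]
where $\omega$ is the product of the other cycles. For a super-antisymmetric $K$, define $K_{ij}=K_{ji}$ as before, with $\tau_{ij}$ in place of multiplication by $(ij)$. This fixes the signs in (\ref{cut}), so that proposition \ref{lift}(a) holds. Part (b) follows from the next statement, which is Schur's relation for spin lifts of transpositions.

\begin{proposition}\label{spin}
If $\{i,j\}$ and $\{p,q\}$ are disjoint, then $\tau_{ij}\tau_{pq}=-\tau_{pq}\tau_{ij}$.
\end{proposition}

\begin{proof}
The claim is $(\tau_{ij}\tau_{pq})^2=-1$. Conjugation by either involution inverts this operator, so it suffices to check the claim at one of the four permutations $\sigma$, $\sigma(ij)$, $\sigma(pq)$, $\sigma(ij)(pq)$. Take $\sigma$ to be one with the most cycles. Then each of the two transpositions joins two cycles of $\sigma$.

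Suppose they join different pairs of cycles, so that both composites consist of two joins. Embed the lines $\Det$ in $\Lambda(k^n)$ by sending a cycle $c$ to $\sum_{l\in c}e_l$. A joining $\tau_{ij}$ becomes the odd derivation $\partial/\partial e_i-\partial/\partial e_j$, and these derivations anticommute.

Otherwise, after exchanging $p$ and $q$ if necessary, the two cycles are $c_i=(i\,R_1\,p\,R_2)$ and $c_j=(j\,R_3\,q\,R_4)$. In $\sigma(ij)(pq)$ they are replaced by $c_i'=(i\,R_3\,q\,R_2)$ and $c_j'=(j\,R_1\,p\,R_4)$. Thus $\tau_{ij}\tau_{pq}$ sends $c_i\wedge c_j\wedge\omega$ to $c_i'\wedge c_j'\wedge\omega$, while $\tau_{pq}\tau_{ij}$ sends it to $c_j'\wedge c_i'\wedge\omega$.
\end{proof}

To fix the sign of $W_\Gamma$, take the product of the even elements $c_v\otimes m$ over the vertex cycles $c_v$, apply the commuting even operators $G_{ij}$ for all edges, and apply $\tr$. The orientation rule is not written out in \cite{B10}. This is the rule under which gluing two legs carries the same sign as in $\Delta$, which is the property used there. Define $S$ by (\ref{S}).

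\begin{theorem}[\cite{B10}, Theorem 2]\label{even}
Theorem \ref{main} holds for even $\beta$.
\end{theorem}

\begin{proof}
Proposition \ref{lift} holds, $M$ and $G_{ij}$ are even, and $\Delta$ is odd. So the proofs of proposition \ref{wick} and theorem \ref{main} apply, once three signs are checked.

The tensor $t$ is the same, since now $m(\cdot,\pi c,\pi d)=(-1)^{\bar d}x_{cd}$, the form $\beta^\vee$ is even, and $\bar b+\bar d=\bar a+\bar c$ when $\beta(ab,cd)\ne0$. The commutator $[I^\vee,G_{ij}]$ is the same, since $I^\vee$ passes two odd factors, $\tau_{ij}$ and $G$. Finally, $\{S_{0,2},\cdot\}$ sends $\tr(x_cw)$ to terms $-\tr(yw)$ with $y=(-1)^{\bar c}s(\cdot,\pi c)=I^\vee x_c$, and this is the action of $I^\vee$ because $\tr$ is odd.
\end{proof}

\subsection{Algebras without a scalar product.}

Suppose that $A$, $I$, $H$ are given without $\beta$. As in \cite{B10}, pass to the square-zero extension $A\oplus(\Pi A)^\vee$ or $A\oplus A^\vee$ with its natural pairing, and extend $I$ and $H$ to the second summand by (\ref{adj}). The extended $I$ is a derivation, and $P$ extends to $P\oplus P^\vee$. Theorems \ref{main} and \ref{even} then give Theorem 3 of \cite{B10}.

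\section{Graphs with more general vertices.}\label{gen}

The identity (\ref{conj}) does not involve the multiplication. In this section $A$ is only a finite-dimensional space with $\beta$, $I$, $H$ as above.

\subsection{$A_\infty$-algebras and stable ribbon graphs.}

Let $M$ be an even power series in $\hbar$ and cyclic words, with all terms of weight at least $3$. Write it as a sum of terms $\hbar^b\tr(\mu_{b,\sigma})/|Z(\sigma)|$. Here $\sigma$ runs over representatives of the conjugacy classes of permutations, $Z(\sigma)$ is the centralizer, and $\mu_{b,\sigma}$ is a $Z(\sigma)$-invariant element of $k\sigma\otimes U^{\otimes n}$, or of $\Det(\sigma)\otimes U^{\otimes n}$ for even $\beta$.

Consider graphs in which each vertex $v$ carries such a pair $(b(v),\sigma(v))$, with $\sigma(v)$ a permutation of its flags. Define $W_\Gamma$ by placing $\mu_{b(v),\sigma(v)}$ at $v$. Define $S$ by (\ref{S}), summing over all connected graphs of this kind, with the extra factor $\hbar^{\sum b(v)}$.

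\begin{theorem}[\cite{B10}, Theorems 4 and 5]\label{stable}
If $M$ solves (\ref{BV}) on $A$, then $S$ solves (\ref{BV}) on $B$.
\end{theorem}

\begin{proof}
In $e^{M/\hbar}$, the term with $r_{b,\sigma}$ vertices of each type is divided by $\prod r_{b,\sigma}!\,|Z(\sigma)|^{r_{b,\sigma}}$. This is the order of the group of relabellings of its flags that preserve the vertex structure. With this group in place of the centralizer, the proof of proposition \ref{wick} is unchanged. Now apply (\ref{conj}), (\ref{res}) and (\ref{exp}).
\end{proof}

For a cyclic $A_\infty$-algebra with $\Delta M=0$, the graphs are the ribbon graphs with all valences at least three. If the terms of $M$ with $i$ cyclic words come with the powers $\hbar^{2g+i-1}$, they are the stable ribbon graphs. The assertion about $S_{0,2}$ holds in both cases with the same proof.

\subsection{Modular operads.}

Let $\beta$ be odd and let $\mathcal P$ be a modular operad \cite{GK} with zero differential. Put $\mathfrak g_A=\bigoplus_{n,b}(\mathcal P((n,b))\otimes U^{\otimes n})_{\mathbb S_n}$. The operator $\Delta$ and the bracket of \cite{B06a} contract a pair of letters with $\beta^\vee$ and apply the structure map of $\mathcal P$ to the same pair of inputs. Let $M=\sum\hbar^b m_{n,b}/n!$ be even, with invariant tensors $m_{n,b}\in\mathcal P((n,b))\otimes U^{\otimes n}$, $2b+n\geq3$. For a connected stable graph $\Gamma$ of genus $b(\Gamma)$, obtain $W_\Gamma\in\mathfrak g_A$ by placing the $m_{n,b}$ at the vertices, contracting with $G$ along the edges and composing in $\mathcal P$.

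\begin{theorem}[\cite{B10}, Theorem 6]
If $M$ solves (\ref{BV}) on $A$, then $S=\sum_\Gamma\hbar^{b(\Gamma)}W_\Gamma|_B/|\Aut\Gamma|$ solves (\ref{BV}) on $B$.
\end{theorem}

\begin{proof}
Take $F_A=Symm(\mathfrak g_A)$, and let $\Delta_K$ act on all pairs of letters, in one factor or in two. Then (\ref{res}) and (\ref{exp}) hold. Take $E_n=\bigoplus_{X\subset\{1,\dots,n\}}Q(X)\otimes U^{\otimes X}$, where $Q(X)$ is spanned by the supercommutative products of elements of $\mathcal P$ whose sets of inputs partition $X$. Let $\tr$ forget the labels.

Let $K_{ij}$ be zero unless $i,j\in X$. In that case it contracts the two letters, applies the structure map to the inputs $i,j$, and lands in the summand of $X\setminus\{i,j\}$. Part (a) of proposition \ref{lift} is now the definition of $\Delta_K$. Part (b) is the axiom that composition along two edges does not depend on their order. The proof of theorem \ref{stable} applies, with $\mathbb S_n$ in place of $Z(\sigma)$.
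\end{proof}

\end{document}
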